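# Teichmüller's theorem in space: the sharp constant and dimension-free distortion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f:\mathbb R^n\to\mathbb R^n$, $n\ge2$, be quasiconformal, of either orientation. Write $K_O,K_I$ for its outer and inner dilatations, $K=\max(K_O,K_I)$, and $H=\operatorname{ess\,sup}\|Df\|\,\|(Df)^{-1}\|$ for its linear dilatation. Put $\kappa(f)=\frac1n\log(K_OK_I)$. Then
$$K\le H^{n-1},\qquad \log H\le\kappa(f)\le\min\{\tfrac2n\log K,\ 2\log H\}.$$

Call $f$ *normalized* if it fixes $0$ and $e_1$. Set
$$\hat x=x_1+i\sqrt{x_2^2+\dots+x_n^2}.$$
Then $|\hat y-\hat x|=\min_h|h(y)-x|$, where $h$ runs over the orthogonal maps fixing $e_1$. For $n\ge3$, rotations suffice. Let $s$ be the hyperbolic distance of $\Omega=\mathbb C\setminus\{0,1\}$, with curvature $-1$ and density $\rho$. Teichmüller's problem in space is to estimate
$$D_n(K)=\sup\{s(\hat x,\widehat{f(x)}): f\text{ normalized and }K\text{-quasiconformal},\ x\ne0,e_1\}.$$

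### Previous results

* Teichmüller's theorem gives $D_2(K)=\log K$.
* Klén, Todorčević and Vuorinen [KTV, Theorem 1.2] show that
$$|\widehat{f(x)}-\hat x|\le2\pi\max(|x|,|x-e_1|)\sqrt\delta\quad\text{if}\quad K<1+\Big(\frac{\log(1+\delta/2)}{62}\Big)^2,$$
provided $\delta$ is below a threshold $\Delta(x)\le1/3$ that vanishes on the $e_1$-axis. This bound has order $(K-1)^{1/4}$. Their proof treats $|x|<2$, and radial stretchings show that some restriction on $|x|$ is necessary.
* In each fixed dimension, the stability theory of Belinskii [Be] and Reshetnyak [R] gives order $K-1$ on bounded sets, with constants depending on $n$. See Semenov [Sem] for explicit constants and Zhang [Z] for a recent treatment.
* Bounds depending on $K$ alone go back to [AVV1, Vu]. Let $Q_n(K)$ be the supremum of $|f(x)|$ over $|x|\le1$ and normalized $K$-quasiconformal $f$. The best dimension-free bound I know is $Q_n(K)-1\le C(K-1)\log\frac1{K-1}$ for $K$ near $1$, due to Seittenranta and Prause ([P]; see [BGRT]). Stability as $n\to\infty$ with $K$ fixed was anticipated in [AVV2, Open problem 9, p. 478]; see [MV].

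### New results

Throughout, $C$ denotes absolute constants. In particular they do not depend on $n$.

**Theorem A.** *There is a bounded function $\omega$ on $(0,\infty)$, with $\omega(\kappa)\to0$ as $\kappa\to0$, such that*
$$s(\hat x,\widehat{f(x)})\le(1+\omega(\kappa))\,\kappa$$
*for all $n\ge2$, all normalized $f$ with $\kappa(f)\le\kappa$, and all $x\ne0,e_1$. Moreover, for all $n\ge2$ and $K>1$,*
$$\frac{\log K}{n-1}\le D_n(K)\le C\,\frac{\log K}n,$$
*and*
$$D_n(K)=(2+o(1))\frac{\log K}{n}\qquad\text{as }\ \frac{\log K}n\to0 .$$

This determines the order of $D_n(K)$ for all $n$ and $K$. It gives the sharp constant both as $K\to1$ and as $n\to\infty$. In the form used in [KTV], it gives
$$\min_h|h(f(x))-x|\le\frac{2+o(1)}{\rho(\hat x)}\,\frac{\log K}n,$$
uniformly for $\hat x$ in compact subsets of $\Omega$. We shall also deduce that
$$\tfrac2n\log K\le\log Q_n(K)\le5(K^{C/n}-1).\tag{1}$$
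This removes the logarithmic loss from the Seittenranta–Prause bound and gains the optimal factor $1/n$.

The main ingredient is that the linear dilatation alone controls quasisymmetry. Inserting $K\le H^{n-1}$ into the classical estimates gives bounds that blow up with $n$.

**Theorem B.** *If $f$ has linear dilatation at most $H$, and $t=|x-z|/|y-z|$, then*
$$\frac{|f(x)-f(z)|}{|f(y)-f(z)|}\le e^{CH^5}\max\{t^{2H},t^{1/(2H)}\}.$$
*As $H\to1$, the left side equals $t+o(1)$, uniformly in $n$ and $f$, and for $t$ in compact subsets of $(0,\infty)$.*

I do not compute $C$ or $\omega$, and I do not determine $D_n(K)$ exactly for $n\ge3$. Since [KTV] emphasizes explicit constants, I add the following.

**Theorem C.** *If $f$ is normalized and $K$-quasiconformal, $\log K\le400^{-2}$ and $|x|\le2$, then*
$$|\widehat{f(x)}-\hat x|\le2.5\cdot10^5\log K.$$

The hypotheses of [KTV] force $K-1<400^{-2}$ and $\delta>124\sqrt{K-1}$. Their bound therefore exceeds $34(K-1)^{1/4}$, while that of Theorem C is at most $32(K-1)^{1/4}$ in this range.

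## 2. Known facts used

**Distortion.** With $t$ as in Theorem B, a $K$-quasiconformal map satisfies
$$\frac{|f(x)-f(z)|}{|f(y)-f(z)|}\le c(K)\max\{t^K,t^{1/K}\},\qquad c(K)=2^{K-1}K^Ke^{4K(K+1)\sqrt{K-1}}.\tag{2}$$
See [Vu], [AVV2, 14.8] and [KTV, (2.2)–(2.4)].

The modulus of a ring is normalized so that $\{a<|x|<b\}$ has modulus $\log(b/a)$. It changes under $f$ by a factor of at most $K^{1/(n-1)}\le H$. By Gehring's theorem, a ring separating $\{0,y\}$ from $\{x,\infty\}$ has modulus at most $\log(\lambda_n^2(1+|x|/|y|))$, where $\lambda_n\le2e^{n-1}$ [AVV2].

**Spheres.** Let $\mu$ denote normalized surface measure on $S^m$, $m\ge1$. If $\int u\,d\mu=0$ and $p\ge2$, then
$$\|u\|_2^2\le\frac{\|\nabla u\|_2^2}m,\qquad \|u\|_p\le\sqrt{\frac pm}\,\|\nabla u\|_p,\qquad \log\int e^ud\mu\le\frac{\operatorname{Lip}(u)^2}{2m}.\tag{3}$$
These are the Poincaré, Aida–Stroock and Herbst consequences of the logarithmic Sobolev inequality [BGL, Chapter 5].

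**The hyperbolic density.** We have
$$\frac1{|z|(|\log|z||+5)}\le\rho(z)\le\frac1{|z|\,|\log|z||},\qquad \frac1{\rho(z)}=\frac1{2\pi}\int_{\mathbb C}\frac{|z(z-1)|\,dA(\zeta)}{|\zeta(\zeta-1)(\zeta-z)|}.\tag{4}$$
The lower bound follows from Hempel's [He], the upper bound is domain monotonicity, and the formula is Agard's [Ag].

Suppose $s(z,z')\le\delta$. Integrating the lower bound along a geodesic gives
$$\big|\log|z'|-\log|z|\big|\le(e^\delta-1)(|\log|z||+5).\tag{5}$$
If also $\delta\le1/5$ and $|z|\le R$, then $|\zeta|\le C_R|z|^{3/4}$ on this geodesic. Hence $1/\rho(\zeta)\le C_R|z|^{1/2}$ there, and
$$|z-z'|\le C_R\,\delta\sqrt{|z|}.\tag{6}$$
For $z=e^{-a+i\phi}$ and $z'=e^{-a'+i\phi'}$, with $a,a'>0$ and $\phi,\phi'\in[0,\pi]$, the upper bound in (4) gives
$$s(z,z')\le\Big|\log\frac{a'}a\Big|+\frac\pi a,\qquad s(z,z')\le\frac{|\log z-\log z'|}{\min(a,a')}.\tag{7}$$

## 3. Proof of Theorem B

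Assume first that $n\ge8H^4$. View $f$ as a map of $S^n$, and put $g=f^{-1}$ and $\lambda=|J_f|^{1/n}$. Then
$$\|Df\|\le H\lambda,\qquad \int_E\lambda^nd\mu=\mu(fE),\qquad \|\lambda\|_p\le1\quad(p\le n).$$
We use Hersch's balancing trick. If $\int f\,d\mu=0$, apply the Poincaré inequality to one coordinate of $f$, and then sum over all coordinates. This gives
$$\int\langle f,e\rangle^2d\mu\le\frac{H^2}n\quad(|e|=1),\qquad 1\le H^2\int\lambda^2d\mu.\tag{8}$$

Let $d$ be the hyperbolic distance of $\mathbb B^{n+1}$, and let
$$d\mu_p(\xi)=\Big(\frac{1-|p|^2}{|\xi-p|^2}\Big)^nd\mu(\xi).$$
The Douady–Earle extension $F$ of $f$ sends $p$ to the conformal barycenter of $f_*\mu_p$ [DE, §11]. It is smooth in the ball and extends $f$ continuously. It is natural under Möbius maps on both sides, and $F(0)=0$ exactly when $\int f\,d\mu=0$. Let $G$ be the extension of $g$.

### Step 1. $F$ and $G$ are $L$-Lipschitz, where $L=H/(1-H^2/n)\le2H$

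By naturality it suffices to estimate $DF(0)$ when $F(0)=0$. The standard Möbius map taking $q$ to $0$ acts on $S^n$ by $y\mapsto y-2q+2\langle q,y\rangle y+O(|q|^2)$. Also $d\mu_p/d\mu=1+2n\langle p,\xi\rangle+O(|p|^2)$.

Put $\Sigma=\int f\otimes f\,d\mu$. Differentiating the barycenter equation and integrating by parts, we get
$$(I-\Sigma)DF(0)v=n\int\langle v,\xi\rangle f(\xi)\,d\mu=\int Df(\xi)\big(v-\langle v,\xi\rangle\xi\big)\,d\mu .$$
The right side has norm at most $H|v|$, and $\|\Sigma\|\le H^2/n$ by (8). The same argument applies to $G$.

### Step 2. $G$ is almost inverse to $F$

Let $A=\sup_pd(p,GF(p))$. We claim that $A\le10H^3$, and that $A\to0$ when $H\to1$ and $n\to\infty$.

Normalize so that $p=F(p)=0$. Let $G(0)$ lie at distance $\ell$ from $0$ in the direction $e$, and put $T(\xi)=\operatorname{artanh}\langle\xi,e\rangle$. This is the axial coordinate when $S^n\setminus\{\pm e\}$ is identified conformally with $\mathbb R\times S^{n-1}$. The hyperbolic translation taking $G(0)$ to $0$ subtracts $\ell$ from $T$. Applying (8) to $g$ followed by this translation gives
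$$\int\tanh^2(T\circ g-\ell)\,d\mu\le H^2/n.$$

Take $\tau>0$ with $b:=1/(\sqrt n\tanh\tau)\le1/(2H^2)$, and suppose that $W:=\ell-2\tau>0$. Put $E_1=\{T\le\tau\}$ and $E_2=\{T\ge\ell-\tau\}$. Chebyshev's inequality gives
$$\mu(fE_2)\ge1-H^2b^2\ge\tfrac12,\qquad \mu(S^n\setminus E_1)\le b^2.$$
Since $\|\lambda\|_4\le1$, the integral of $\lambda^2$ outside $E_1$ is at most $b$. So (8) gives
$$\mu(fE_1)^{1/n}\ge\Big(\int_{E_1}\lambda^2d\mu\Big)^{1/2}\ge a:=(H^{-2}-b)^{1/2}.$$

Let $u$ be $1$ on $E_1$, $0$ on $E_2$, and affine in $T$ between them. Then
$$\|\nabla u\|_n^n=W^{1-n}\Big/\int_{\mathbb R}\operatorname{sech}^nt\,dt\le\sqrt n\,W^{1-n},$$
because $\operatorname{sech}t\ge e^{-t^2/2}$. Hence $\|\nabla(u\circ g)\|_n\le2HW^{1/n-1}$.

The function $u\circ g$ has mean at most $1/2$ and equals $1$ on $fE_1$. Apply the middle inequality of (3) with exponent $\alpha n$, where $2/n\le\alpha\le1$. We obtain $\frac12a^{1/\alpha}\le2H\sqrt\alpha\,W^{1/n-1}$. Whatever the sign of $W$, it follows that
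$$\ell\le2\tau+\big(4H\sqrt\alpha\,a^{-1/\alpha}\big)^{n/(n-1)}.$$

The choice $\tau=\alpha=1$ is admissible and gives $\ell\le2+(4\sqrt2H^2)^{8/7}\le10H^3$. If $H\to1$ and $n\to\infty$ with $\tau,\alpha$ fixed, then $a\to1$, so $\limsup A\le2\tau+4\sqrt\alpha$. Letting $\tau,\alpha\to0$ proves the claim.

### Step 3. Geodesics

Steps 1 and 2 give
$$\big(d(p,p')-2A\big)/L\le d(Fp,Fp')\le L\,d(p,p').$$
For a geodesic line $\gamma$, let $\gamma'$ be the line joining the $f$-images of its endpoints. Put $R=\sup_\gamma\sup_{p\in\gamma}d(Fp,\gamma')$.

The quantitative Morse lemma [GS] says that an $(L,c)$-quasigeodesic in a $\delta_0$-hyperbolic space lies within $92L^2(c+\delta_0)$ of the geodesic with the same endpoints. Here $\delta_0$ is independent of $n$. Applying the lemma to longer and longer segments gives $R\le CH^4$.

Moreover, $R\to0$ when $H\to1$ and $n\to\infty$. Indeed, let $p_\pm\in\gamma$ be the points at distance $1$ from $p\in\gamma$. Since $L\to1$ and $A\to0$, we have $d(Fp_+,Fp_-)\to2$. By the CAT(0) inequality, $Fp$ is within $o(1)$ of the midpoint of $Fp_+$ and $Fp_-$.

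In the hyperboloid model, $\sinh d(\cdot,\gamma')$ is the restriction of a seminorm, and the midpoint of $q_+,q_-$ is $(q_++q_-)/(2\cosh\frac12d(q_+,q_-))$. Therefore
$$\sinh(R-o(1))\le\frac{\sinh R}{\cosh(1-o(1))},$$
which forces $R\to0$.

### Step 4. Boundary distances

Pass to the upper half-space model, and assume $z=f(z)=0$. The distances from $(0,h)$ to the lines $(x,\infty)$ and $(0,y)$ have hyperbolic sines $|x|/h$ and $h/|y|$ respectively.

The point $F(0,|y|)$ is within $R$ of some point $(0,h)$. Put $\psi(t)=\sinh(L\operatorname{arsinh}t+2R)$. Steps 1 and 3 give $|f(x)|/h\le\psi(t)$ and $h/|f(y)|\le\psi(1)$. Thus
$$t':=|f(x)|/|f(y)|\le\psi(t)\psi(1).\tag{9}$$
In particular,
$$\log^+t'\le2H\log^+t+CH^5.\tag{10}$$

If instead $n<8H^4$ and $t'>1$, apply Gehring's bound to the preimage of the ring $\{|f(y)|<|w|<|f(x)|\}$. It gives $\log t'\le H(2n+\log(1+t))$, so (10) holds in this case too.

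Applied to $f^{-1}$, with the two points interchanged, (10) gives $\log^+(1/t)\le2H\log^+(1/t')+CH^5$. Together with (10), this proves the first assertion of Theorem B.

For the second assertion, consider any sequence with $H\to1$ and $t\to t_0\in(0,\infty)$. Along subsequences with $n$ bounded we have $K\to1$, and (2) gives $\limsup t'\le t_0$. Along subsequences with $n\to\infty$, (9) gives the same. Interchanging $x$ and $y$ gives $t'\to t_0$. ∎

## 4. Proof of Theorem A

Let $\Theta_n(\kappa)$ be the supremum of $s(\hat x,\widehat{f(x)})$ over $x\ne0,e_1$ and normalized $f$ with $\kappa(f)\le\kappa$.

Conjugating $f$ by the inversion in the unit sphere, or by the reflection in $\{x_1=1/2\}$, preserves this class. These maps act on $\hat x$ by isometries of $s$, and they generate all permutations of the ratio $(|x|:|x-e_1|:1)$. We may therefore restrict to *reduced* points, meaning those with $|x|\le|x-e_1|\le1$. Any sequence of reduced points has a subsequence along which $\hat x$ converges to $0$ or to a point of $\Omega$.

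**Lemma 1.** *We have $\Theta_n(\kappa)\le C(1+\kappa)$, and $\sup_n\Theta_n(\kappa)\to0$ as $\kappa\to0$.*

*Proof.* Take $H=e^\kappa$ and a reduced point $x$. Write $|x|=e^{-a}$ and $|f(x)|=e^{-a'}$. Theorem B gives
$$a/(2H)-B\le a'\le2Ha+B,\qquad B=CH^5\ge1.$$
If $a\ge4HB$, then (7) gives $s(\hat x,\widehat{f(x)})\le\log(4H)+\pi$.

Otherwise apply Theorem B at both $0$ and $e_1$. The logarithms of $|x|$, $|x-e_1|$, $|f(x)|$ and $|f(x)-e_1|$ are all $O(H^7)$. By (7) and its analogues at $1$ and $\infty$, both $\hat x$ and $\widehat{f(x)}$ lie within $s$-distance $7\log H+C$ of $i$. This proves the first claim.

Now let $\kappa\to0$ along a sequence. If $\hat x$ converges in $\Omega$, Theorem B gives $|f(x)|-|x|\to0$ and $|f(x)-e_1|-|x-e_1|\to0$. So $\widehat{f(x)}$ has the same limit as $\hat x$.

If $\hat x\to0$, apply Theorem B to a chain of $O(a)$ points from $x$ to $e_1$ whose consecutive norms have ratios in $[1,e]$. This gives $a'=(1+o(1))a$, and (7) finishes the proof. ∎

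The main task is to show that
$$\limsup_{\kappa\to0}\ \sup_n\Theta_n(\kappa)/\kappa\le1.\tag{11}$$
Suppose not. By Lemma 1, there is a sequence of pairs $(n,\kappa)$ along which
$$\delta:=\Theta_n(\kappa)\to0,\qquad \kappa/\delta\to\theta<1.$$
Until the end of §4.3 we work far along this sequence and suppress its index. All maps $f$ satisfy $\kappa(f)\le\kappa$. This class is closed under inverses and under composition with similarities. All error terms are uniform in $f$ and $n$.

### 4.1. Regularity

Define
$$\beta_f(a,b)=\log\frac{|f(a)-f(b)|}{|a-b|},\qquad m_f(z,r)=\int_{S^{n-1}}\beta_f(z,z+r\xi)\,d\mu(\xi).$$
Normalize a triple of points by similarities and use the definition of $\delta$. Then (5) and (6) give
$$|\beta_f(a,b)-\beta_f(a,b')|\le C\delta\Big(1+\Big|\log\frac{|a-b|}{|a-b'|}\Big|\Big),\tag{12}$$
$$|\beta_f(a,b)-\beta_f(a,b')|\le C\delta\sqrt{\frac{|b-b'|}{|a-b|}}\quad\text{if }|b-b'|\le\tfrac12|a-b|,\tag{13}$$
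$$|f(a+t(b-a))-f(a)-t(f(b)-f(a))|\le C_R\delta\sqrt{|t|}\,|f(b)-f(a)|\quad\text{if }|t|\le R.\tag{14}$$
For (13), send $b$ to $0$ and $a$ to $e_1$. For (14), note that $|f(x)-x|=|\widehat{f(x)}-\hat x|$ when $x$ is on the axis.

Let $|a|,|b|\le R$. Apply (12) twice, passing through whichever of $0,e_1$ is farther from $a$. This gives
$$|\beta_f(a,b)-\beta_f(0,e_1)|\le C_R\delta\big(1+\big|\log|a-b|\big|\big).\tag{15}$$
In particular, if $\beta_f(0,e_1)=O(\delta)$, then
$$|f(a)-f(b)|=|a-b|+O_R(\delta).\tag{16}$$

### 4.2. Volumes and lengths to first order

**Lemma 2.** *Uniformly in $z$ and $r$, with $r^*=re^{m_f(z,r)}$,*
$$m_{f^{-1}}(f(z),r^*)=-m_f(z,r)+o(\delta),\qquad \frac1n\log\frac{|fB(z,r)|}{|B(z,r)|}\le m_f(z,r)+o(\delta).$$

*Proof.* Suppose $v$ satisfies $|v(\xi)-v(\xi')|\le C|\xi-\xi'|^{1/2}$ on $S^{n-1}$. The function $\inf_{\xi'}(v(\xi')+|\xi-\xi'|/\tau)$ is $1/\tau$-Lipschitz and is within $C\tau$ of $v$. Taking $\tau=\epsilon^{1/3}$ and using the last inequality of (3), we obtain
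$$\frac1{n\epsilon}\log\int e^{n\epsilon v}d\mu\le\int v\,d\mu+C\epsilon^{1/3}\qquad(\epsilon>0).\tag{17}$$

Normalize so that $z=f(z)=0$ and $r=r^*=1$. On the unit sphere put
$$u=\delta^{-1}\log|f|,\qquad u^*=\delta^{-1}\log|f^{-1}|,\qquad \phi=f/|f|.$$
By (12) and (13), both $u$ and $u^*$ satisfy the Hölder condition above. Since $\int u\,d\mu=0$, we have $|u|\le C$.

The map $\phi$ is onto, because every ray from $0$ meets $f(S^{n-1})$. By (16), it changes distances by at most $C\delta$. By (13) applied to $f^{-1}$,
$$u^*\circ\phi=-u+O(\sqrt\delta).\tag{18}$$

Choose $\xi$ uniformly on the sphere. Then choose a point uniformly in the cap of chordal radius $\sqrt\delta$ about $\phi(\xi)$, and let $\nu$ be the law of this point. By (18) and Hölder continuity, $\int u^*d\nu=o(1)$.

The $\phi$-preimage of any cap of radius $\sqrt\delta$ lies in a cap of radius $\sqrt\delta+C\delta$. The ratio of the measures of these two caps is at most the $(n-1)$st power of the ratio of their geodesic radii. Hence $d\nu/d\mu\le e^{Cn\sqrt\delta}$. For $v=\pm u^*$, Jensen's inequality and (17) now give
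$$\int v\,d\nu\le\frac1{n\epsilon}\log\int e^{n\epsilon v}d\nu\le\int v\,d\mu+\frac{C\sqrt\delta}\epsilon+C\epsilon^{1/3}.$$
With $\epsilon=\delta^{1/4}$ we get $\int u^*d\mu=o(1)$. This is the first assertion.

On each ray from $0$, the farthest point of $f(\overline{B(0,1)})$ lies on $f(S^{n-1})$. By (18), its distance from $0$ in direction $\xi$ is at most $\exp(-\delta u^*(\xi)+C\delta^{3/2})$. Polar coordinates and (17) with $\epsilon=\delta$ give
$$\frac1n\log\frac{|fB(0,1)|}{|B(0,1)|}\le C\delta^{3/2}+\frac1n\log\int e^{-n\delta u^*}d\mu\le o(\delta).\qquad∎$$

**Lemma 3.** *Fix $0<r<1/10$, and put $M=\int_0^1m_f(a+t(b-a),r|a-b|)\,dt$. Uniformly in $a\ne b$,*
$$-\tfrac1n\log K_I-C\delta\sqrt r-o(\delta)\le\beta_f(a,b)-M\le\tfrac1n\log K_O+C\delta\sqrt r+o(\delta).$$

*Proof.* We use Grötzsch's length–volume argument. Normalize so that $a=f(a)=0$ and $b=f(b)=e_1$. Then $\beta_f(a,b)=0$, and $m_f(te_1,r)=O_r(\delta)$ by (15). By (13) and absolute continuity on lines, almost every $y\in B(0,r)$ satisfies
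$$e^{-C\delta\sqrt r}\le|f(y+e_1)-f(y)|\le K_O^{1/n}\int_0^1|J_f(y+te_1)|^{1/n}dt.$$
Average over $y$, and use Hölder's inequality and Lemma 2:
$$e^{-C\delta\sqrt r}\le K_O^{1/n}\int_0^1e^{m_f(te_1,r)+o(\delta)}dt=K_O^{1/n}e^{M+o(\delta)}.$$
This is the upper bound.

By (14), $f(te_1)=te_1+O(\delta)$. Also $re^{m_f(te_1,r)}=r+O_r(\delta)$. So (13) and Lemma 2 give $m_{f^{-1}}(te_1,r)=-m_f(te_1,r)+o(\delta)$. Since $K_O(f^{-1})=K_I(f)$, the upper bound for $f^{-1}$ is the lower bound for $f$. ∎

### 4.3. Passing to a planar vector field

Identify $\operatorname{span}(e_1,e_2)$ with $\mathbb C$. Call a sequence of normalized maps *adapted* if $f(i)=i+O(\delta)$.

Any normalized sequence can be made adapted by composing with orthogonal maps fixing $e_1$, on whichever side we prefer. On the left, arrange that $f(i)=\widehat{f(i)}$ and use (6). On the right, do the same for $f^{-1}$ and use (16).

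For an adapted sequence put $v(z)=(f(z)-z)/\delta\in\mathbb R^n$, for $z\in\mathbb C$. For bounded real $t,t'$, (14) gives
$$f(t+it')=\tfrac12\big(f(2t)+f(2it')\big)+O(\delta)=t+it'+O(\delta).$$
So the maps $v$ are locally uniformly bounded. Applying (14) with $|b-a|=1$ then shows that they are locally uniformly $\frac12$-Hölder. Along a subsequence, their orthogonal projections to $\mathbb C$ converge locally uniformly to some $w:\mathbb C\to\mathbb C$ with $w(0)=w(1)=0$.

Since the normal components contribute only to second order,
$$\frac{\beta_f(a,b)}\delta\to\operatorname{Re}\frac{w(a)-w(b)}{a-b}\quad(a\ne b),\qquad \frac{s(\hat z,\widehat{f(z)})}\delta\to\rho(z)|w(z)|\quad(z\notin\mathbb R).\tag{19}$$
Both limits are locally uniform.

**Lemma 4.** *Every such limit satisfies $\rho|w|\le\theta$ on $\Omega$.*

*Proof.* Let $\varphi\in C_c^\infty(\mathbb C)$ be nonnegative with integral $1$. Let $e\in\mathbb C$ with $|e|=1$, and let $0<h<1/10$. Apply Lemma 3 with $r=h$, using the upper bound on $[z,z+he]$ and the lower bound on $[z,z+ihe]$. Subtract, and integrate against $\varphi$.

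By (15), the two $M$-terms contribute
$$\int m_f(z,h^2)\int_0^1\big(\varphi(z-the)-\varphi(z-ithe)\big)\,dt\,dA(z)=O_\varphi\big(\delta h\log\tfrac1h\big).$$
Divide by $\delta$ and pass to the limit using (19):
$$\int\varphi\operatorname{Re}\Big(\frac{w(z+he)-w(z)}{he}-\frac{w(z+ihe)-w(z)}{ihe}\Big)dA\le\theta+C_\varphi\sqrt h.$$
As $h\to0$, the left side tends to $2\operatorname{Re}(\bar e^{\,2}\langle\bar\partial w,\varphi\rangle)$. Since $e$ and $\varphi$ are arbitrary, the distribution $\bar\partial w$ is a bounded function with $\|\bar\partial w\|_\infty\le\theta/2$.

By (19) and the definition of $\delta$, we have $\rho|w|\le1$. So $w=o(|z|^2)$ at infinity, by (4). It follows that
$$w(z)=-\frac1\pi\int_{\mathbb C}\bar\partial w(\zeta)\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}\,dA(\zeta),$$
because the difference of the two sides is entire, is $o(|z|^2)$, and vanishes at $0$ and $1$. Agard's formula in (4) completes the proof. ∎

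Now choose normalized maps $f$ and reduced points $x$ with
$$s(\hat x,\widehat{f(x)})/\delta\to1.\tag{20}$$
Composing with orthogonal maps, we may assume that $x=\hat x$ and that the sequence is adapted. Passing to a subsequence, we may assume that $x\to z_0\in\Omega\cup\{0\}$. In each of three cases we show that the limit in (20) is at most $\theta$.

**Case 1: $z_0\notin\mathbb R$.** This follows at once from (19) and Lemma 4.

**Case 2: $z_0\in\Omega\cap\mathbb R$.** We first show that for every fixed $t\in\Omega\cap\mathbb R$,
$$\sup_{g\text{ normalized},\ \kappa(g)\le\kappa}|g(t)-t|\le(\theta+o(1))\,\delta/\rho(t).\tag{21}$$
The quantity $|g(t)-t|$ is unchanged by composition, on either side, with orthogonal maps fixing $e_1$. Given any sequence of maps $g$, compose on the left so that $g(t)\in\mathbb C$. Then compose on the right to make the sequence adapted. Every limit point of $(g(t)-t)/\delta$ now has the form $w(t)$, so Lemma 4 gives (21).

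By equicontinuity of $v$,
$$|\widehat{f(x)}-\hat x|\le|f(x)-x|\le|f(z_0)-z_0|+o(\delta).$$
Together with (21), this settles the case.

**Case 3: $z_0=0$.** Let $q$ be the distance defined by $|dy|/|y|$ on $\mathbb R^n\setminus\{0\}$. It is invariant under dilations, and $|\log\hat y-\log\hat y'|\le q(y,y')$.

Fix $T\ge1$. Use (21) with $t=e^{-T}$, together with (4) and invariance under similarities. For all $y\ne0$ we get
$$q\big(e^Tf(e^{-T}y),f(y)\big)\le(\theta+o(1))(T+5)\delta.$$
Write $x=e^{-a}\xi$ with $|\xi|=1$, so that $a\to\infty$. Apply the last estimate $\lfloor a/T\rfloor$ times along the ray, and apply (14) to the remaining piece:
$$q(e^af(x),f(\xi))\le(\theta+o(1))(1+5/T)a\delta+C_T\delta.$$
By (6), $|\widehat{f(\xi)}-\hat\xi|\le C\delta$. Hence the same bound, with a larger $C_T$, holds for $|\log\widehat{f(x)}-\log\hat x|$. In particular, $\log(1/|f(x)|)=(1+o(1))a$. By (7), the limit in (20) is at most $\theta(1+5/T)$. Now let $T\to\infty$.

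Since $\theta<1$, each case contradicts (20). This proves (11). Together with Lemma 1 and $\kappa(f)\le\frac2n\log K$, it gives all the upper bounds in Theorem A.

### 4.4. Sharpness

The radial stretching $x|x|^{b-1}$, $b\ge1$, has $K=b^{n-1}$. By (4), $\liminf_{t\to0^+}s(t,t^b)\ge\log b$. Hence $D_n(K)\ge(\log K)/(n-1)$.

For the sharp constant, let $f(x)$ be obtained by rotating $x$ through the angle $b\log|x|$ in the first two coordinates. Let $J$ be the generator of these rotations. Up to a rotation,
$$Df(x)=I+b\,\frac{Jx\otimes x}{|x|^2}.$$
Since $Jx\perp x$, this is a shear with parameter $b'\le b$. Its singular values are $e^{\pm\operatorname{arsinh}(b'/2)},1,\dots,1$. So $f$ is normalized and $K$-quasiconformal when $b=\frac2n\log K$.

For fixed $t\in(0,1)$ we have $f(t)=te^{ib\log t}$. Therefore, independently of $n$,
$$s(t,\widehat{f(t)})/b\to\rho(t)\,t\log(1/t)\qquad(b\to0).$$
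By (4), the right side tends to $1$ as $t\to0$. This completes the proof of Theorem A. ∎

**Proof of (1).** The maximum of $|f|$ on the closed unit ball is attained on the sphere. So (5) gives $\log Q_n(K)\le5(e^{D_n(K)}-1)$, and Theorem A gives the upper bound. The $K$-quasiconformal map $\operatorname{diag}(1,K^{2/n},K^{1/n},\dots,K^{1/n})$ gives the lower bound. ∎

## 5. Proof of Theorem C

Write $K=e^\epsilon$, and keep the identification of $\operatorname{span}(e_1,e_2)$ with $\mathbb C$.

**Midpoints.** Let $\Gamma(\epsilon)$ be the supremum of $|g(0)|$ over $K$-quasiconformal maps $g$ of $\mathbb R^n$ fixing $\pm1$. For $\epsilon\le0.0016$ we have $c(K)\le e^{8.1\sqrt\epsilon}$, and (2) gives $|g(0)\pm1|\le e^{8.13\sqrt\epsilon}$. By the parallelogram law and convexity of the exponential,
$$\Gamma(\epsilon)^2\le e^{16.3\sqrt\epsilon}-1\le23\sqrt\epsilon<1.\tag{22}$$

We improve this by the reflection trick from Vogt's and Väisälä's proofs of the Mazur–Ulam theorem. The map $x\mapsto g^{-1}(-g(-x))$ is $K^2$-quasiconformal and fixes $\pm1$. So $z=g^{-1}(-g(0))$ satisfies $|z|\le\Gamma(2\epsilon)$. Applying (2) to the triple $z,1,0$ gives, for $\epsilon\le0.0008$,
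$$2\Gamma(\epsilon)\le e^{16.23\sqrt\epsilon}\,\Gamma(2\epsilon)^{1/K}.$$
In this range $\epsilon\log(1/\epsilon)\le0.21\sqrt\epsilon$. Hence, for $N\ge1$,
$$\Gamma(2\epsilon)\le2N\epsilon\quad\Longrightarrow\quad\Gamma(\epsilon)\le e^{16.5\sqrt\epsilon}N\epsilon.$$
Choose $j$ with $y^2:=2^j\epsilon\in(0.0008,0.0016]$, and iterate downward from (22). This gives
$$\Gamma(\epsilon)/\epsilon\le\sqrt{23}\,y^{-3/2}e^{40y}<3200.$$
By log-convexity, the last inequality need only be checked at the two endpoints.

From now on $\epsilon\le400^{-2}$, and $m:=3200\epsilon\le0.02$.

**Segments.** Let $E$ be the maximal distance, on a segment $[a,b]$, between a $K$-quasiconformal map $g$ and its affine interpolant. A point where $E$ is attained is the midpoint of a subsegment with one endpoint at $a$ or $b$. Thus $E\le\frac12E+\frac m2(|g(a)-g(b)|+E)$, and
$$E\le1.021\,m\,|g(a)-g(b)|.\tag{23}$$

**A right triangle.** Let $g$ fix $\pm1$, with $u=g(i)$ in the closed upper half of $\mathbb C$. Put $u'=g(-i)$. By (2), $|u\pm1|^2/2\in[e^{-0.041},e^{0.041}]$. Hence $|u\pm1|\le1.45$ and $0.95\le|u|\le1.05$.

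The midpoint estimate gives $|u+u'|\le2m+m|u-u'|$. It follows that $|u-u'|\le2.2$ and $|u+u'|\le4.2m$.

Extend $T_u(\zeta)=(u\zeta-1)/(u-\zeta)$ to a Möbius map of space. The map $T_u\circ g\circ T_i^{-1}$ fixes $\pm1$ and $\infty$, and sends $0$ to $T_u(u')$. Therefore
$$\frac{|u|\,|u'-1/u|}{|u'-u|}=|T_u(u')|\le m.$$
This gives $|u+1/u|\le6.6m$. Since $|u+i|^2\ge1+|u|^2$, we get
$$|u-i|=\frac{|u|\,|u+1/u|}{|u+i|}\le5m.$$

Now apply (23) in the triangle with vertices $\pm1,i$. It bounds $|g(z)-z|$ by $2.05m$ on the hypotenuse and by $6.5m$ on the legs. Applied to horizontal chords, it then gives the bound $9m$ on the whole triangle.

**Conclusion.** We may assume $x=\hat x$. Then $x$ lies in the triangle with vertices $\pm3,3i$. By the previous step, rescaled by $3$, there is a similarity $S$ such that $g=S\circ f$ satisfies
$$|g(x)-x|\le27m,\qquad |g(0)|\le6.15m,\qquad |g(1)-1|\le6.15m.$$
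There is a similarity $U(y)=g(0)+Vy$ with $U(1)=g(1)$ and $\|V-I\|\le12.3m$: take for $V$ a dilation times a rotation in a plane containing $e_1$ and $g(1)-g(0)$. Then $h=U^{-1}\circ S$ is a similarity fixing $0$ and $e_1$, so it is orthogonal. Finally,
$$|h(f(x))-x|\le\frac{(27+6.15+24.6)\,m}{1-12.3m}\le77m\le2.5\cdot10^5\,\epsilon.\qquad∎$$
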